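\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\A{\mathbb{A}}\def\proj{\mathbb{P}}\def\HH{\mathbb{H}}
\def\mA{{\mathcal A}}\def\mD{{\mathcal D}}\def\mF{{\mathcal F}}
\def\mK{{\mathcal K}}\def\Oh{{\mathcal O}}\def\mm{{\mathfrak m}}
\def\be{{\mathbf e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{The Word Problem for Chow Groups and $K$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
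\maketitle

\begin{abstract}
We prove that no algorithm decides whether a zero-cycle on a singular surface
is rationally equivalent to zero in the sense of Levine and Weibel. This holds
for cycles with a bounded number of points on one fixed complex projective
surface, whose normalization is the plane. We also prove that for every
integer $i$ there is a finitely generated factorial hypersurface ring $R$ such
that $K_i(R)$ has unsolvable word problem. In both proofs a class vanishes
exactly when a certain system of linear partial differential equations is
solvable.
\end{abstract}

\section{Introduction}
Let $X$ be a projective variety over an algebraically closed field. The Chow
group $CH_0(X)$ is defined by generators and relations: it is generated by the
smooth points of $X$, and the relations come from rational functions on curves
in $X$. For singular $X$ we use the relations of Levine and Weibel~\cite{LW},
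which are the ones adapted to vector bundles and complete intersections (see
\S\ref{ss:cycles}). The \emph{word problem} for $CH_0(X)$ asks for an algorithm
that decides whether a given cycle is rationally equivalent to zero. The same
question can be asked for the algebraic $K$-groups of a finitely generated
commutative ring. In this paper we show that both problems are unsolvable.

\subsection{Motivation}
On a curve, Abel's theorem tells us when a divisor is principal. No such
criterion is known on surfaces, where the Chow group can be
infinite-dimensional~\cite{Mum}. If a cycle is rationally trivial, an exhaustive
search will find curves and functions that prove it. The difficulty is to know
when to stop searching.

The situation in $K$-theory is similar. The word problem for $K_0(R)$ asks
whether a projective module is stably free, and the one for $K_2(R)$ asks
whether a relation between elementary matrices follows from the Steinberg
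relations. Bass's conjecture predicts that these groups are finitely generated
when $R$ is regular and of finite type over $\Z$, which would make their word
problems solvable. For singular rings finite generation fails, and the
conjecture predicts nothing.

\subsection{Known Cases}
Rational equivalence on a projective curve is decidable, since it amounts to
computing the sections of a line bundle, see e.g.~\cite{Hess}. On smooth
projective varieties the coarser relation of numerical equivalence is decidable
if the Tate conjecture holds~\cite{PTL}. Over polynomial rings one can compute
bases of projective modules~\cite{LS}.

On the negative side, there is a computably presented $C^*$-algebra whose
$K$-groups have no computable presentation~\cite{EGMM}. It is undecidable
whether linear partial differential equations have solutions in power
series~\cite{DL}, polynomials~\cite{AP}, or rational functions~\cite{Par}. We
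know of no published undecidability theorem for either of our two problems.

\subsection{Main Results}
We fix a recursively enumerable set $S\subseteq\N$ and put $k_0:=\Q(x,y,z,w)$.

\begin{theorem}\label{thm:chow}
There exist a geometrically integral projective surface $X$ over $k_0$ with
normalization $\proj^2$, a morphism $\gamma\colon\proj^1\to X$, and a polynomial
$H\in k_0[t]$ with the following property. For every algebraically closed field
$k\supseteq k_0$ and every $m\in\N$, the cycle
$$
z_m:=\gamma_*\big(\text{divisor of }1+x^{2^m}H(t)\big)
$$
is supported on the smooth locus of $X_k$, and $z_m=0$ in $CH_0(X_k)$ if and
only if $m\in S$.
\end{theorem}

If $S$ is not recursive, it follows that rational equivalence on $X_k$ is
undecidable. The surface is not normal, and its field of definition is
transcendental. For $K$-groups neither feature is needed. If
$\theta\in K_i(R[\tau])$ and $h\in R$, we write $\theta(h)\in K_i(R)$ for the
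image of $\theta$ under $\tau\mapsto h$.

\begin{theorem}\label{thm:K}
For every $i\in\Z$ there exist a factorial domain
$$
R=\Z[1/N][x_1,\ldots,x_{15+|i-11|}]/(\Phi)
$$
and a class $\theta\in K_i(R[\tau])$ such that $\theta(x_1^{2^m})$ is zero for
$m\in S$ and has infinite order for $m\notin S$. The same holds for its image in
$K_i(R\otimes\Q)$.
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item There is a factorial hypersurface in $\A^{26}_\Q$ on which no algorithm
decides whether the image of an idempotent matrix is stably free.
\item There is a finitely generated factorial domain $R$ whose Steinberg groups
$\mathrm{St}_n(R)$, for all large $n$, are finitely presented and have
unsolvable word problem.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item In Theorem~\ref{thm:chow} one may take $k=\C$. The points of $z_m$ are
algebraic over $k_0$ and can be computed from $m$.
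\item Dimension two is the smallest possible. The proof also gives the result
for an affine open subset of $X$.
\item Our methods need singularities. We do not settle either problem for
smooth varieties, nor the first one for normal surfaces.
\end{enumerate}
\end{remark}

\subsection{Proof Ideas}
We first translate a counter machine into linear differential equations
(Lemma~\ref{lem:machine}) and bring them into the form
$\sum_j\mu_j\otimes\ud c_j=\theta$, with fixed vectors $\mu_j$ and unknown
scalars $c_j$ (Proposition~\ref{prop:G}).

The link between zero-cycles and differential forms over $\Q$ goes back to
Mumford~\cite{Mum} and Bloch~\cite{Blo}. It was developed in~\cite{GG} and, for
singular surfaces, in~\cite{Sri,KS}. We use it to build the above equations into
a surface. For each $\mu_j$ we draw several lines and a parabola through a point
of the plane. The parabola produces the relations $\mu_j\otimes\ud c=0$, and
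gluing the curves produces the linear dependencies among the $\mu_j$
(Lemma~\ref{lem:stalk}). The first effect is a form of Reiffen's
observation~\cite{Rei} that the Poincar\'e lemma can fail at a singularity that
is not quasi-homogeneous.

For Theorem~\ref{thm:K} we realize the equations as divergences of vector fields
tangent to a hypersurface. This makes exactness of forms on the hypersurface
undecidable (Proposition~\ref{prop:forms}). The results of Corti\~nas,
Haesemeyer, Schlichting and Weibel~\cite{CHSW,CHW} carry these forms into a
$K$-group of high degree. We lower the degree using the boundary of a simplex,
as in~\cite{DW}, and make the ring factorial by adding quadratic terms, as in
Kn\"orrer periodicity~\cite{Kno}.

\section{Preliminaries}
\subsection{Basic Notations and Facts}
Rings are commutative. For a $\Q$-algebra $B$, the forms $\Om^p_B$ are always
taken relative to $\Q$. We write $K$ for non-connective $K$-theory~\cite{TT}.
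The symbol $\Div$ denotes the divergence of a polynomial vector field.

A \emph{two-counter machine} has finitely many states $0,1,\ldots$ and two
counters with values in $\N$. It halts in state $0$. In each other state it
either \emph{increments} a counter and goes to a state $j$, or it \emph{tests} a
counter. A test goes to a state $j$ if the counter is zero, and otherwise
decrements it and goes to a state $j'$. By Minsky's theorem~\cite{Min} there is
such a machine which, started in state $1$ with counters $(2^m,0)$, halts iff
$m\in S$.

\subsection{Zero-Cycles and $K_2$}\label{ss:cycles}
Let $X$ be an integral quasi-projective surface over an algebraically closed
field $k$ of characteristic zero. A \emph{Cartier curve} is a curve
$C\subseteq X$ that meets $X_{\rm sing}$ in finitely many points and is locally
defined by one equation at each of them. The group $CH_0(X)$ is the free abelian
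group on the smooth points, modulo the divisors of rational functions on Cartier
curves $C$ that are units at the points of $C\cap X_{\rm sing}$.

Let $\mK_2$ be the Zariski sheaf associated with $K_2$. A smooth point $P$ has a
class in $H^2(X,\mK_2)$, the image of the generator of $H^2_P(X,\mK_2)=\Z$.

\begin{theorem}[Levine~\cite{Lev}, see also~\cite{BPW}]\label{thm:levine}
These classes define an isomorphism $CH_0(X)\simeq H^2(X,\mK_2)$.
\end{theorem}

We need four standard facts.
\begin{enumerate}[(F1)]
\item If $B$ is a semilocal $k$-algebra, then $K_2(B)$ is Milnor's
$K_2$~\cite{vdK77}. Hence $K_2(B)\to K_2(B/I)$ is surjective. If $B$ is local
and $I\neq B$, its kernel is generated by the symbols $\{1+a,u\}$ with $a\in I$,
$u\in B^\times$.
\item The Gersten complex is exact for semilocal rings of smooth
varieties~\cite{Qui}. So for a finite map $\pi$ with smooth source we have
$R^q\pi_*\mK_2=0$ for $q>0$, and the stalks of $\pi_*\mK_2$ are the groups $K_2$
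of the semilocal rings of the fibers. Moreover $H^0(\A^n_k,\mK_2)=K_2(k)$ and
$H^1(\A^n_k,\mK_2)=0$.
\item If $(B,\mm)$ is a finite local $k$-algebra, then naturally
$K_2(B)=K_2(k)\oplus W(B)$, where $W(B):=\Om^1_B/(\Om^1_k+\ud B)$ is the
quotient by the sum of the two subgroups. For $a\in\mm$ the symbol $\{1+a,u\}$
corresponds to $\log(1+a)\,\ud u/u\in W(B)$~\cite{Blo}.
\item If $B\subseteq B'$ have a common ideal $I$ and $B'/I$ is unramified over
$B/I$, then $K_2(B)\to K_2(B')\oplus K_2(B/I)\to K_2(B'/I)$ is exact~\cite{GW}.
\end{enumerate}

\subsection{Cyclic Homology and cdh-Descent}\label{ss:cdh}
This subsection is used only in \S\ref{se:K}. Let $HC$, $HN$, $HP$ be cyclic,
negative cyclic and periodic cyclic homology over $\Q$. They form a fiber
sequence $HN\to HP\to HC[2]$ and split into Hodge components, with $HP^{(p+1)}$
mapping to $HC^{(p)}[2]$. We have $HC^{(p)}_p(B)=\Om^p_B/\ud\Om_B^{p-1}$. The
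complex $HC^{(p)}(B)$ has a natural finite filtration with quotients
$L\Om^j_B[2p-j]$, $0\le j\le p$, where $L\Om^j$ is the derived $j$-th exterior
power of the cotangent complex~\cite[Chapter 4]{Lod}.

For a presheaf of spectra $E$ on schemes of finite type over $\Q$, let $\mF_E$
be the fiber of $E\to\HH_{\rm cdh}(-,E)$. Put $\mF^{(p)}:=\mF_{HC^{(p)}}$.

\begin{theorem}[{\cite{CHSW}, \cite[Theorems 1.2, 1.6, 2.2, 2.4]{CHW}}]
\label{thm:chw}
The Chern character and the connecting map induce equivalences
$\mF_K\simeq\mF_{HN}\simeq\mF_{HC}[1]$. Both $\mF_K$ and $\mF^{(p)}$ vanish on
smooth schemes. The composite
$$
HP^{(p+1)}_{j+2}(B)\to HC^{(p)}_j(B)\to\pi_j\HH_{\rm cdh}(B,HC^{(p)})
$$
is naturally identified with the truncation map
$\HH^{2p-j}_{\rm cdh}(B,\Om^\bullet)\to\HH^{2p-j}_{\rm cdh}(B,\Om^{\le p})$.
\end{theorem}

We call a spectrum \emph{$p$-connective} if its homotopy vanishes in degrees
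$<p$.

\section{Some Reductions}
We need undecidability for one fixed operator, so we give a direct proof.

\begin{lemma}\label{lem:machine}
There are a first order linear differential operator
$L\colon\Q[x,y]^a\to\Q[x,y]^b$ with coefficients in $\Z[x,y]$ and a standard
basis vector $\be$ such that the equation $Lc=x^{2^m}\be$ has a solution in
$\Z[x,y]^a$ if $m\in S$, and no solution in $\Q[x,y]^a$ if $m\notin S$.
\end{lemma}
\begin{proof}
Take Minsky's machine and name its counters $x$ and $y$. The target of $L$ has a
basis vector $\be_i$ for each state and a further one $\be_i'$ for each test
state. We identify the configuration with state $i$ and counters $(p,q)$ with
$x^py^q\be_i$, and put $\be:=\be_1$. There is an unknown $c_i$ for each state
and a further one $c_i'$ for each test state. Writing $\nu\in\{x,y\}$ and $j,j'$
for the data of state $i$, we set
$$
Lc:=c_0\be_0+\sum_{i\ \rm increments}c_i(\be_i-\nu\be_j)
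+\sum_{i\ \rm tests}\Big(c_i(\be_i-\be_j)+(\partial_\nu c_i)\be_i'
+c_i'(\nu\be_i-\be_{j'})\Big).
$$
The $\be_i'$-component of $Lc$ vanishes iff $c_i$ does not involve $\nu$. So the
elements of the image without such components are exactly the linear
combinations of the configurations in state $0$ and of the differences between a
configuration and its successor. If the machine halts from $x^{2^m}\be$, then
summing along the run gives an integral solution. Otherwise, consider the linear
form with value $1$ on the configurations from which the machine runs forever,
and $0$ on the others. It kills all these combinations, but not $x^{2^m}\be$.
\end{proof}

\begin{lemma}\label{lem:rational}
There are a first order linear differential operator $\hat L$ with coefficients
in $\Z[x,y,z]$ and a standard basis vector $\hat\be$ such that
$\hat Lc=x^{2^m}\hat\be$ is solvable over $\Q(x,y,z)$ iff $m\in S$.
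\end{lemma}
\begin{proof}
Let $c\in\Q(x,y)$. We claim that $c=\partial_xc'+zc'$ for some $c'\in\Q(x,y,z)$
iff $c\in\Q(y)[x]$. For a polynomial take
$c'=\sum_{j\ge0}(-1)^jz^{-j-1}\partial_x^jc$. Conversely, suppose that $c'$
exists, and let $\sum_{j\ge1}c_j(x-\alpha)^{-j}$ be the principal part of $c$ at
$\alpha\in\overline{\Q(y)}$. The formal Laurent series $c\exp(z(x-\alpha))$ is a
derivative, so its residue $\sum_jc_jz^{j-1}/(j-1)!$ is zero. Hence all $c_j$
vanish, which proves the claim.

Since $\Q(y)[x]\cap\Q(x)[y]=\Q[x,y]$, we can take $\hat\be:=(\be,0,0,0)$ and
\[
\hat L(c,c',c''):=(Lc,\ \partial_zc,\ c-\partial_xc'-zc',\
c-\partial_yc''-zc'').\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:G}
There is a $k_0$-vector space $M$, spanned by vectors $\mu_1,\ldots,\mu_J$, with
the following property. Let $k\supseteq k_0$ be a field, and let $r\in\Q(w)$
have nonzero residue at $w=0$. Then $\theta:=\mu_1\otimes x^{2^m}r\,\ud w$
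vanishes in the group
$$
G_k:=(M\otimes_{k_0}\Om^1_k)\Big/\Big\{\sum_j\mu_j\otimes\ud c_j\ \Big|\
c_j\in k\Big\}
$$
iff $m\in S$. Moreover, the space of linear relations among the $\mu_j$ is
spanned by vectors all of whose entries are nonzero.
\end{proposition}
\begin{proof}
Let $\hat L$ have $\hat a$ unknowns and $\hat b$ equations. On
$M:=k_0^{\hat a}\oplus k_0^{\hat b}$ consider the operator
$\Lambda(c,g):=\hat Lc-\partial_wg$. Write
$\Lambda u=\Lambda_0u+\Lambda_1(\ud u)$ with $k_0$-linear maps $\Lambda_0$ on
$M$ and $\Lambda_1$ on $M\otimes\Om^1_{k_0}$. Let the $\mu_j$ be the vectors
$$
(0,\nu\varepsilon'),\qquad(\nu\varepsilon,w\hat L(\nu\varepsilon)),\qquad
(w\varepsilon,\tfrac12w^2\hat L\varepsilon),
$$
where $\nu\in\{1,x,y,z\}$ and $\varepsilon,\varepsilon'$ run through the
standard bases. We number them so that $\mu_1=(0,\hat\be)$. They span $M$ and
satisfy $\Lambda\mu_j=0$. The $5\hat a+4\hat b$ pairs $(\mu_j,\ud\mu_j)$ are
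linearly independent over $k_0$, because the pairs $(\nu,\ud\nu)$ for
$\nu=1,x,y,z,w$ are. As $\Lambda_1$ is surjective, they form a basis of the
space of all $(u,\eta)$ with $\Lambda_0u+\Lambda_1\eta=0$.

Let first $k=k_0$. If $\theta=\sum\mu_j\otimes\ud c_j$, then $u=\sum c_j\mu_j$
solves $\Lambda u=\Lambda_1\theta$. Conversely, for a solution $u$ we can write
$(u,\ud u-\theta)=\sum c_j(\mu_j,\ud\mu_j)$, and then
$\theta=\sum\mu_j\otimes\ud c_j$. So $\theta$ vanishes in $G_{k_0}$ iff
$$
\hat Lc-\partial_wg=-x^{2^m}r\,\hat\be
$$
is solvable over $k_0$. By Lemma~\ref{lem:rational} this holds iff $m\in S$: in
one direction multiply a solution by $-r$, in the other take residues at $w=0$.

For general $k$, an identity $\theta=\sum\mu_j\otimes\ud c_j$ holds already over
a finitely generated $k_0$-subalgebra of $k$. Reducing modulo a maximal ideal,
we obtain one over a finite extension of $k_0$. The normalized trace commutes
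with $\ud$ and gives one over $k_0$.

Finally, we list each $\mu_j$ twice, which does not change $G_k$. Then the space
of relations lies in no coordinate hyperplane, and the last claim follows.
\end{proof}

\section{A Pinched Plane}\label{se:plane}
\subsection{Construction}
Choose $e\ge3$ and nonzero $\lambda_{\ell j}\in k_0$, for $0\le\ell\le e+1$ and
$1\le j\le J$, such that the equations $\sum_j\lambda_{\ell j}\mu_j=0$ hold and
span all relations among the $\mu_j$. In the plane with coordinates $s_1,s_2$
consider the $e+2$ curves
$$
t\mapsto(t,q_\ell(t)),\qquad q_0:=t^2,\quad q_\ell:=\ell t\quad(1\le\ell\le e+1).
$$
The $\ell$-th curve passes through the origin with slope $\ell$.

We place $J$ copies of this configuration in $\A^2\subseteq\proj^2$ by general
affine transformations over $\Q$. This gives smooth projective curves
$C_{\ell j}\simeq\proj^1$ through points $o_j$. No $o_j$ lies on a curve of
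another copy. Each curve has one point at infinity, and these points are
distinct. We keep the names $s_1,s_2$ for the transported coordinates at $o_j$,
and $t$ for the parameter on $C_{\ell j}$.

Let $Z:=\bigcup C_{\ell j}$, with normalization
$\tilde Z=\coprod C_{\ell j}$. Let $C:=\coprod_\ell\proj^1$, with coordinate
$\tau$ on each component, and define $q\colon\tilde Z\to C$ by mapping
$C_{\ell j}$ to the $\ell$-th component via
$$
\tau=\lambda_{\ell j}t^e.
$$
On the affine part of $C$ consider the functions whose pull-back is regular on
the affine part of $Z$. They form a subring containing an ideal of finite
codimension. It defines a projective curve $Z'$ with normalization $C$, smooth
at infinity, and $q$ descends to a finite surjective map $Z\to Z'$.

The points $\tau=0$ of $C$ have a common image $o\in Z'$, and no other point $P$
maps to $o$. Indeed, a function lies in our subring if it vanishes to high order
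at the points $\tau=0$ and equals $1$ to high order at $P$ and at the images of
all other points over $Z_{\rm sing}$.

Let $X$ be the push-out of $\proj^2\leftarrow Z\to Z'$. By
\cite[Th\'eor\`eme 5.4]{Fer} it is a scheme, and $\pi\colon\proj^2\to X$ is
finite, surjective, and an isomorphism outside $Z'$. The sections of $\Oh_X$ are
the sections of $\pi_*\Oh_{\proj^2}$ whose restriction to $Z$ comes from $Z'$.
The construction commutes with field extensions, so $X$ is a proper
geometrically integral surface with normalization $\proj^2$. We have
$\pi^{-1}(o)=\{o_1,\ldots,o_J\}$, and $X^0:=\pi(\A^2)$ is an affine open subset
with preimage $\A^2$.

\begin{lemma}
The surface $X$ is projective.
\end{lemma}
\begin{proof}
Ampleness descends along finite surjective maps. So it suffices to show that $e$
times the line at infinity descends to a Cartier divisor. We have to check this
at the point at infinity of the $\ell$-th component of $Z'$. The curve $Z$ is
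smooth along the fiber over this point, and a local equation of the divisor
restricts on $Z$ to a unit times $\tau^{-1}$, or $\tau^{-2}$ if $\ell=0$. This
unit lifts to a unit of the semilocal ring of $\proj^2$. Dividing by the lift we
get a local equation in $\Oh_X$.
\end{proof}

\subsection{Local Classes}
We now extend scalars to an algebraically closed field $k\supseteq k_0$. The
smooth varieties $\proj^2$, $C$ and $\tilde Z$ are finite over $X$, and we omit
direct images from the notation. The difference of the pull-backs defines a
complex on $X$ in degrees $0$ and $1$,
$$
\mD\colon\qquad\mD^0:=\mK_{2,\proj^2}\oplus\mK_{2,C}\longrightarrow
\mD^1:=\mK_{2,\tilde Z}.
$$
Let $\mK'$ be its kernel and $\mA$ its cokernel. By (F1) and (F2), $\mA$ is
supported on the finite set $\pi(Z_{\rm sing})$.

The natural map $\mK_{2,X}\to\mK'$ is an isomorphism outside the curve $Z'$. By
(F4) it is surjective at the generic points of $Z'$. So its kernel has no
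cohomology in degrees $\ge2$, and its cokernel is a sum of skyscraper sheaves.
Hence $H^2(X,\mK')=H^2(X,\mK_2)=CH_0(X)$, and likewise for $X^0$. The triangle
$\mK'\to\mD\to\mA[-1]$ therefore gives a map
$$
\partial\colon H^0(X,\mA)\longrightarrow CH_0(X).
$$
Let $\mA_o^{\rm const}\subseteq\mA_o$ be the image of
$\bigoplus_{\ell,j}K_2(k)$, and put
$\delta_\ell:=\prod_{i\ne\ell}(\ell-i)$, where $0\le i\le e+1$.

\begin{lemma}\label{lem:stalk}
The stalk $\mA_o$ is the cokernel of
\begin{equation}\label{eq:trunc}
\bigoplus_jK_2\big(k[s_1,s_2]/(s_1,s_2)^{e+1}\big)\oplus
\bigoplus_\ell K_2\big(k[\tau]/(\tau^2)\big)\to
\bigoplus_{\ell,j}K_2\big(k[t]/(t^{e+1})\big).
\end{equation}
For $\eta\in\Om^1_k$ let $[\eta]_{\ell j}\in\mA_o$ be the class of
$t^e\eta\in W(k[t]/(t^{e+1}))$ in the summand $(\ell,j)$. These classes generate
a subgroup $\mA_o^e$ with $\mA_o^e\cap\mA_o^{\rm const}=0$, and
$[\eta]_{\ell j}\mapsto\mu_j\otimes\eta/\delta_\ell$ defines an isomorphism
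$\mA_o^e\simeq G_k$.
\end{lemma}
\begin{proof}
Let $\Oh$ be the semilocal ring of $\proj^2$ at $o_1,\ldots,o_J$. The product of
the equations of all curves other than $C_{\ell j}$ has order exactly $e+1$ on
$C_{\ell j}$ at $t=0$. So every $a\in t^{e+1}k[t]_{(t)}$ lifts to an element
$\tilde a$ of the radical of $\Oh$ that vanishes on all other curves. Every unit
$u$ of $k[t]_{(t)}$ lifts to a unit $\tilde u$ of $\Oh$. The symbol
$\{1+\tilde a,\tilde u\}$ restricts to $\{1+a,u\}$ on $C_{\ell j}$ and is
trivial on the other curves. Now (F1) gives the presentation~\eqref{eq:trunc}.

By (F3) we have $\mA_o=\mA_o^{\rm const}\oplus\mA_o^W$, where $\mA_o^W$ is the
cokernel of~\eqref{eq:trunc} with $W$ in place of $K_2$. It contains $\mA_o^e$.
Note that
\begin{equation}\label{eq:W}
W\big(k[t]/(t^{e+1})\big)=\bigoplus_{n=1}^et^n\Om^1_k,\qquad\text{where}\quad
nc\,t^{n-1}\ud t=-t^n\ud c\quad\text{for }c\in k.
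\end{equation}

We first construct a surjection $G_k\to\mA_o^e$. For $\ell\ne\ell'$ the
polynomial $(\ell-\ell')\prod_{i\ne\ell,\ell'}(s_2-q_i(s_1))$ restricts modulo
$t^{e+1}$ to $\delta_\ell t^e$ on the $\ell$-th curve, to $-\delta_{\ell'}t^e$
on the $\ell'$-th curve, and to zero on the others. Multiplying it by $\eta$, we
see that $[\eta]_j:=[\delta_\ell\eta]_{\ell j}$ does not depend on $\ell$. The
form $\delta_\ell\tau\eta$ on the $\ell$-th component of $C$ gives
$\sum_j[\lambda_{\ell j}\eta]_j=0$. For $c\in k$, the form
$c\,s_1^{e-3}(s_1\ud s_2-s_2\ud s_1)$ vanishes on the lines and restricts to
$c\,t^{e-1}\ud t$ on the parabola. By~\eqref{eq:W} this gives $[\ud c]_j=0$.
Hence $\mu_j\otimes\eta\mapsto[\eta]_j$ is well defined on $G_k$.

It remains to construct a left inverse. Let
$\Delta_\ell:=\prod_{i\ne\ell}(q_\ell-q_i)=\delta_\ell t^{e+1}+\cdots\in\Q[t]$,
and define a linear form on $\bigoplus_\ell k[t]/(t^{e+1})$ by
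$$
\rho\big((\varphi_\ell)_\ell\big):=\sum_\ell\Res_{t=0}
\frac{\varphi_\ell\,\ud t}{\Delta_\ell}.
$$
It kills the restrictions of a polynomial $\varphi(s_1,s_2)$, because the
divided difference $\sum_\ell\varphi(t,q_\ell)/\Delta_\ell$ is a polynomial.
Extend $\rho$ linearly to coefficients in $\Om^1_k$. For forms $\omega_{\ell j}$
written as in~\eqref{eq:W} put
$$
\Psi(\omega):=\sum_j\mu_j\otimes\rho\big((\omega_{\ell j})_\ell\big)\in G_k.
$$
The group $W$ of the $j$-th truncated plane is generated by the forms
$\varphi\eta$ with $\varphi(0)=0$ and $\eta\in\Om^1_k$, and by the forms
$c\,\varphi\,\ud s_i$ with $c\in k$ and $\varphi$ a monomial. On the former
$\rho$ vanishes. On the latter it gives a rational multiple of $\ud c$,
by~\eqref{eq:W}. So $\Psi$ kills both. It also kills the form $\tau\eta$ on the
$\ell$-th component of $C$, since $\sum_j\lambda_{\ell j}\mu_j=0$. Thus $\Psi$
is defined on $\mA_o^W$, and
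$\Psi([\eta]_{\ell j})=\mu_j\otimes\eta/\delta_\ell$.
\end{proof}

\begin{lemma}\label{lem:inj}
The composite $\mA_o^e\stackrel{\partial}{\to}CH_0(X)\to CH_0(X^0)$ is
injective.
\end{lemma}
\begin{proof}
The kernel of $H^0(X^0,\mA)\to H^2(X^0,\mK')$ is the image of $\HH^1(X^0,\mD)$.
The preimages of $X^0$ in $\proj^2$, $C$ and $\tilde Z$ are disjoint unions of
affine spaces. By (F2) we have $H^1(X^0,\mD^0)=0$, so $\HH^1(X^0,\mD)$ is a
quotient of $H^0(X^0,\mD^1)=\bigoplus K_2(k)$. Hence the elements of the kernel
have their stalk at $o$ in $\mA_o^{\rm const}$.
\end{proof}

\subsection{Cycles on a Line}
Let $\Gamma\not\subseteq Z$ be a line and $\psi$ a rational function on $\Gamma$
with value $1$ at all points of $\Gamma\cap Z$. Its divisor $(\psi)$ is a cycle
on $\proj^2\setminus Z=X\setminus Z'$. Let $\Sigma$ be its support and
$V:=X\setminus\Sigma$.

Call $\beta\in K_2(k(\proj^2))$ a \emph{lift} over an open set $U\subseteq V$ if
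its tame symbol on $\pi^{-1}(U)$ is $\psi$ along $\Gamma$ and trivial along all
other curves. Lifts exist near every point of $V$. Namely, in the semilocal ring
of the fiber take $\beta=\{\tilde\psi,\varphi\}$, where $\varphi$ generates the
ideal of $\Gamma$ and the unit $\tilde\psi$ extends $\psi$. The tame symbols of
$\beta|_{\tilde Z}$ are powers of values of $\psi$ on $\Gamma\cap Z$, so
$\beta|_{\tilde Z}$ is a section of $\mD^1$. Two lifts differ by a section of
$\mD^0$. So the restrictions of local lifts glue to a section
$\alpha(\psi)\in H^0(V,\mA)=H^0(X,\mA)$.

\begin{lemma}\label{lem:cycle}
We have $(\psi)=\pm\partial\alpha(\psi)$ in $CH_0(X)$.
\end{lemma}
\begin{proof}
Let $\iota\colon V\to X$ be the inclusion. The cone of
$\mK'\to R\iota_*(\mD|_V)$ is supported on two disjoint finite sets, $\Sigma$
and the support of $\mA$. So it is the direct sum of $R\Gamma_\Sigma(\mK_2)[1]$
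and $\mA[-1]$, and we get an exact sequence
$$
\HH^1(V,\mD)\to H^2_\Sigma(X,\mK_2)\oplus H^0(X,\mA)\to H^2(X,\mK').
$$
Choose lifts $\beta_i$ on an open cover of $V$. The differences
$\beta_i-\beta_j$ and the restrictions $\beta_i|_{\tilde Z}$ form a \v{C}ech
$1$-cocycle of $\mD$. Its image in $H^0(X,\mA)$ is $\pm\alpha(\psi)$. In a
punctured neighborhood of $\Sigma$ it represents the class of $(\Gamma,\psi)$ in
the Gersten complex, so its image in $H^2_\Sigma(X,\mK_2)$ is $\pm(\psi)$.
\end{proof}

\section{Exact Forms on a Hypersurface}\label{se:forms}
This section and the next are independent of \S\ref{se:plane}, and their
notation is their own. We keep the operator $L$ and the numbers $a,b$ of
Lemma~\ref{lem:machine}. Our aim is the following statement.

\begin{proposition}\label{prop:forms}
Let $P=\Q[x,y,\ldots]$ be a polynomial ring in $n\ge11$ variables. There exist a
nonconstant $f\in P$ with integer coefficients, a monomial $h_0$, vector fields
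$\xi_1,\ldots,\xi_a$ on $\A^n$, and forms $\omega\in\Om^{n-1}_{P/(f)}$ and
$\beta_1,\ldots,\beta_a\in\Om^{n-2}_{P/(f)}$ such that
\begin{enumerate}[(i)]
\item $\omega$ and the $\beta_k$ vanish in the fiber at every point of the
hypersurface $f=0$;
\item for $c\in\Z[x,y]$ the polynomial $\Div(c\xi_k)$ has integer coefficients,
and $\ud(c\beta_k)=\Div(c\xi_k)\,\omega$;
\item if $m\in S$, then $x^{2^m}h_0=\sum_k\Div(c_k\xi_k)$ with $c_k\in\Z[x,y]$;
\item if $m\notin S$, then $x^{2^m}h_0\,\omega$ is not exact.
\end{enumerate}
\end{proposition}

\subsection{Operators as Divergences}
Let $A:=\Q[x,y,w]$ and $r:=a+b$. Define $\Lambda\colon A^r\to A^b$ by
$\Lambda(c,g):=Lc-\partial_wg$. In the following $\nu$ runs through $x,y,w$. We
call a first order operator
$$
Q\colon A\to A^r,\qquad Q(c)=q_0c+\sum_\nu q_\nu\partial_\nu c,
$$
\emph{admissible} if $\Lambda Q=0$. If $\varepsilon_1,\ldots,\varepsilon_a$ is
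the standard basis of $A^a$, the operators
$Q_k(c):=(\partial_wc\cdot\varepsilon_k,L(c\varepsilon_k))$ are admissible.

\begin{lemma}\label{lem:admissible}
If $Q$ is admissible and $Q(1)=(0,g)$ with $g\in\Q[x,y]^b$, then
$g\in L(\Q[x,y]^a)$.
\end{lemma}
\begin{proof}
Write $q_w=(q',q'')$. The coefficient of $\partial_w^2$ in $\Lambda Q$ is
$-q''$, so $q''=0$. Then $0=\Lambda Q(w)=\Lambda(q',wg)=Lq'-g$. Now put $w=0$.
\end{proof}

Let $\mu_1,\ldots,\mu_J\in A^r$ be the images under the formal adjoint
$\Lambda^*$ of all products of a monomial of degree $\le2$ and a standard basis
vector. Since $(\Lambda Q)^*=Q^*\Lambda^*$ has order $\le2$, the operator $Q$ is
admissible iff $Q^*\mu_j=0$ for all $j$.

Let $I:=(v_1^r,v_2^r)\subseteq A[v_1,v_2]$. For $q\in A^r$ with entries $q^{(l)}$
put
$$
q^\flat:=\sum_{l=1}^rq^{(l)}v_1^{l-1}v_2^{r-l},\qquad
q^\sharp:=\sum_{l=1}^rq^{(l)}v_1^{r-l}v_2^{l-1},
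$$
and let $\varphi_j:=\mu_j^\sharp$. Let $\Res\colon A[v_1,v_2]\to A$ extract the
coefficient of $(v_1v_2)^{r-1}$. It kills $I$, and $\Res(q^\flat\mu^\sharp)$ is
the scalar product of $q$ and $\mu$. We call a vector field \emph{special} if it
has the form
$$
\xi=\sum_\nu n_\nu\partial_\nu+n_1v_1\partial_{v_1}+n_2v_2\partial_{v_2}
$$
with coefficients in $A[v_1,v_2]$, and we put
$\delta(\xi):=\Div\xi-r(n_1+n_2)$. Define $Q_\xi\colon A\to A^r$ by requiring
that $Q_\xi(c)^\flat$ is the part of $\delta(c\xi)=\xi(c)+c\,\delta(\xi)$ of
degree $r-1$ in $v_1,v_2$.

\begin{lemma}\label{lem:special}
\begin{enumerate}[(i)]
\item If $\xi$ is special and all $\xi(\varphi_j)$ lie in $I$, then $Q_\xi$ is
admissible.
\item If $Q$ is admissible, there is a special $\xi$ with all
$\xi(\varphi_j)\in I$ and $\delta(c\xi)=Q(c)^\flat$ for all $c\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Res\partial_{v_i}(v_i\varphi)=r\Res\varphi$ for all $\varphi$.
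Applying $\Res$ to $\xi(\mu^\sharp)=\Div(\mu^\sharp\xi)-\mu^\sharp\Div\xi$
therefore gives
\begin{equation}\label{eq:adjoint}
\Res\xi(\mu^\sharp)=\sum_\nu\partial_\nu\Res(n_\nu\mu^\sharp)
-\Res(\delta(\xi)\mu^\sharp)=-Q_\xi^*\mu.
\end{equation}
This proves (i). For (ii) take $n_\nu:=q_\nu^\flat$ and
$n_1=n_2:=(\sum_\nu\partial_\nu n_\nu-q_0^\flat)/(r-1)$. By Euler's formula,
$\delta(\xi)=\sum_\nu\partial_\nu n_\nu-(r-1)n_1=q_0^\flat$. So
$\delta(c\xi)=Q(c)^\flat$. The polynomial $\xi(\varphi_j)$ is homogeneous of
degree $2r-2$ in $v_1,v_2$, and $\Res\xi(\varphi_j)=0$ by~\eqref{eq:adjoint}.
Hence it lies in $I$.
\end{proof}

\subsection{The Hypersurface}
We name the variables of $P$ as $x,y,w,v_1,v_2,u_1,u_2,s,t$ and
$\sigma_1,\ldots,\sigma_{n-9}$. Put $D:=J+5$ and
$M_j:=\sigma_1^{j+2}\sigma_2^{D-j-2}$, and define $f:=F+G$, where
$$
F:=s^5+t^5+s^3t^3,\qquad
G:=u_1v_1^r+u_2v_2^r+\sum_i\sigma_i^D+\sum_{j=1}^J\varphi_jM_j.
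$$
A bar will denote the substitution $u=\sigma=s=t=0$.

\begin{lemma}\label{lem:rigid}
Let $\eta$ be a vector field with $\eta(f)=\lambda f$, $\lambda\in P$. Then
there is a special $\xi$ with all $\xi(\varphi_j)\in I$ and
$\overline{\Div\eta}+\bar\lambda\equiv\delta(\xi)\pmod I$.
\end{lemma}
\begin{proof}
Let $\xi'$ be the derivation $h\mapsto\overline{\eta(h)}$ of $A[v_1,v_2]$. We
restrict the equation $\eta(f)=\lambda f$ in three ways.

First put $u=\sigma=0$ and reduce modulo $I$. We get
$\eta(s)F_s+\eta(t)F_t=\lambda F$. The terms of degree $4$ in $s,t$ show that
$\eta(s)$ and $\eta(t)$ have no constant term. The terms of degree $5$ show that
their linear terms are $\bar\lambda s/5$ and $\bar\lambda t/5$. The coefficient
of $s^3t^3$ then gives $6\bar\lambda/5=\bar\lambda$. So $\bar\lambda\in I$, and
the variables $s,t$ contribute nothing to $\overline{\Div\eta}$ modulo $I$.

Next put $u=s=t=0$ and reduce modulo $I$. The $M_j$ and their first derivatives
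are divisible by $\sigma_1^2\sigma_2^2$. Modulo this monomial we have
$D\sum_i\eta(\sigma_i)\sigma_i^{D-1}=\lambda\sum_i\sigma_i^D$. Since
$\bar\lambda\in I$, the $\eta(\sigma_i)$ have no constant or linear terms. So
the $\sigma_i$ contribute nothing to $\overline{\Div\eta}$ modulo $I$ either.
The terms of degree $D$ in the full equation now read
$\sum_j\xi'(\varphi_j)M_j=0$, whence $\xi'(\varphi_j)\in I$.

Finally put $\sigma=s=t=0$, and let
$b_{li}:=\overline{\partial_{u_i}\eta(u_l)}$. The coefficient of $u_1$ gives
$$
rv_1^{r-1}\xi'(v_1)+b_{11}v_1^r+b_{21}v_2^r=\bar\lambda v_1^r.
$$
Hence $\xi'(v_1)=n_1v_1+p_1v_2^r$ for a polynomial $p_1$, where
$rn_1=\bar\lambda-b_{11}$. Likewise $\xi'(v_2)=n_2v_2+p_2v_1^r$ with
$rn_2=\bar\lambda-b_{22}$. The field
$\xi:=\xi'-p_1v_2^r\partial_{v_1}-p_2v_1^r\partial_{v_2}$ is special. Modulo $I$
it has the same coefficients and the same divergence as $\xi'$. Therefore
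$\xi(\varphi_j)\in I$ and
$\overline{\Div\eta}+\bar\lambda\equiv\Div\xi+b_{11}+b_{22}\equiv\delta(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
Let $E:=\sum_iu_i\partial_{u_i}+\frac1D\sum_i\sigma_i\partial_{\sigma_i}$. Then
$E(G)=G$, and $\kappa:=\Div E$ is a positive rational number. The field
$E':=E+\frac15(s\partial_s+t\partial_t)$ satisfies
\begin{equation}\label{eq:euler}
s^3t^3=5(E'(f)-f).
\end{equation}

\emph{The fields $\xi_k$.} Apply Lemma~\ref{lem:special}(ii) to $Q_k$. For the
resulting $\xi$ write $\xi(\varphi_j)=g_{j1}v_1^r+g_{j2}v_2^r$ with
$g_{ji}\in A[v_1,v_2]$, and put
$$
\xi_k:=\xi-\sum_{i=1}^2\Big(rn_iu_i+\sum_jg_{ji}M_j\Big)\partial_{u_i}.
$$
Then $\xi_k(f)=0$, $[E,\xi_k]=0$, and $\Div(c\xi_k)=\delta(c\xi)=Q_k(c)^\flat$
for $c\in A$. For $c\in\Z[x,y]$ this equals $(0,L(c\varepsilon_k))^\flat$. So
the first part of (ii) holds, and with $h_0:=(0,\be)^\flat$
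Lemma~\ref{lem:machine} gives (iii).

\emph{The forms.} Put $\chi:=25s^3t^3+15st^6$ and
$$
\eta_0:=(5s^4t^3+2s^2t^6)\partial_s+(5s^3t^4+3st^7)\partial_t+\chi E.
$$
Expanding shows $\eta_0(F)=\chi F$, so $\eta_0(f)=\chi f$. We have
$\Div\eta_0=\kappa_1s^3t^3+\kappa_2st^6$ with $\kappa_1:=40+25\kappa$ and
$\kappa_2:=25+15\kappa$. From~\eqref{eq:euler} and
$5st^6=st^2\partial_tf-3s^4t^4$ we obtain
\begin{equation}\label{eq:div}
\Div\eta_0=\zeta(f)-p_0f,\quad\text{where}\quad
p_0:=5\kappa_1-3\kappa_2st,\quad
\zeta:=p_0E'+\tfrac15\kappa_2st^2\partial_t.
\end{equation}
Let $\vol$ be the standard volume form, let $\omega$ be the image of the
contraction $\iota_{\eta_0}\vol$ in $\Om^{n-1}_{P/(f)}$, and let
$\beta_k:=\iota_{\xi_k}\omega$.

At a smooth point of the hypersurface, $\omega$ vanishes because $\eta_0$ is
tangent to it. At a singular point, \eqref{eq:euler} gives $st=0$, so $\eta_0$
itself vanishes. This proves (i).

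By~\eqref{eq:div} we have $\ud\omega=0$ in $\Om^n_{P/(f)}$. For $c\in A$ the
field $c\xi_k$ commutes with $E$ and does not involve $s,t$, so it commutes with
$\eta_0$. Hence the Lie derivative of $\omega$ along $c\xi_k$ is
$\Div(c\xi_k)\,\omega$, and Cartan's formula completes the proof of (ii).

For (iv), put $h:=x^{2^m}h_0$ and suppose that $h\omega$ is exact. Using
$\ud f\wedge\beta=\ud(f\beta)-f\ud\beta$, we can write $h\,\iota_{\eta_0}\vol$
on $\A^n$ as an exact form plus $f\iota_{\eta_1}\vol$ for some field $\eta_1$.
Applying $\ud$ gives $h\Div\eta_0=\Div(f\eta_1)$. Since $\zeta(h)=0$,
equation~\eqref{eq:div} turns this into
$$
h\,(p_0+\Div\zeta)f=\Div(f\eta),\qquad\eta:=h\zeta-\eta_1.
$$
It follows that $\eta(f)=\lambda f$ with $\Div\eta+\lambda=h(p_0+\Div\zeta)$.
Moreover, $\overline{p_0+\Div\zeta}=5\kappa_1(\kappa+7/5)$ is a nonzero rational
number. By Lemma~\ref{lem:rigid}, after rescaling, there is a special $\xi$ with
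all $\xi(\varphi_j)\in I$ and $\delta(\xi)\equiv h\pmod I$. Elements of $I$ have
no terms of degree $r-1$ in $v_1,v_2$, so $Q_\xi(1)=(0,x^{2^m}\be)$.
Lemmas~\ref{lem:special}(i), \ref{lem:admissible} and~\ref{lem:machine} show
that $m\in S$.
\end{proof}

\section{From Forms to $K$-Theory}\label{se:K}
Let $B$ be a finitely generated $\Q$-algebra. Call a form on $B$ \emph{null} if
its pull-back to every smooth $\Q$-scheme is zero. This holds if it vanishes in
the fiber at every point. Null forms are stable under pull-back and under
products with arbitrary forms. Let $N^p(B)$ be the image of the null $p$-forms
in $\Om_B^p/\ud\Om_B^{p-1}$. We call a homomorphism to $K_i(B)$
\emph{faithful} if the induced map to the cokernel of $K_i(\Q)\to K_i(B)$ is
injective.

\begin{lemma}\label{lem:null}
There is a natural map $N^p(B)\to\pi_p\mF^{(p)}(B)$ whose composite with
$\pi_p\mF^{(p)}(B)\to\pi_{p+1}\mF_K(B)\to K_{p+1}(B)$ is faithful.
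\end{lemma}
\begin{proof}
Write $\HH^q$ for $\HH^q_{\rm cdh}(B,-)$. Theorem~\ref{thm:chw} gives an exact
sequence
$$
HC^{(p)}_{p+1}(B)\to\HH^{p-1}(\Om^{\le p})\to\pi_p\mF^{(p)}(B)\to
\Om^p_B/\ud\Om^{p-1}_B\stackrel{\epsilon}{\to}\HH^p(\Om^{\le p}).
$$
The map $\HH^q(\Om^\bullet)\to\HH^q(\Om^{\le p})$ is bijective for $q=p-1$ and
injective for $q=p$. For $q=p-1$ it factors through the first arrow, so
$\pi_p\mF^{(p)}(B)=\ker\epsilon$. Since schemes are locally smooth in the
cdh-topology, $\ker\epsilon$ contains $N^p(B)$.

Suppose that the image of $\alpha\in\ker\epsilon$ in $K_{p+1}(B)$ comes from
$K_{p+1}(\Q)$. As $HN_{p+1}(\Q)=0$, the connecting map
$HC_p(B)\to HN_{p+1}(B)$ kills $\alpha$. So $\alpha$ comes from
$HP^{(p+1)}_{p+2}(B)=\HH^p(\Om^\bullet)$. This group injects into
$\HH^p(\Om^{\le p})$, and $\epsilon(\alpha)=0$. Hence $\alpha=0$.
\end{proof}

Let $f\in P$ be as in Proposition~\ref{prop:forms}. From now on $T$ runs through
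the rings $P[\tau_1,\ldots,\tau_l]$, and \emph{natural} refers to $P$-algebra
homomorphisms between them. Fix $c\ge0$ and put
$$
Y:=T[y_1,\ldots,y_c],\qquad y_0:=f-y_1-\cdots-y_c,\qquad g:=y_0y_1\cdots y_c.
$$

\begin{lemma}\label{lem:simplex}
There is a natural faithful map $N^p(T/(f))\to K_{p+1-c}(Y/(g))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:null} we may assume $c\ge1$. For a nonempty subset
$J\subseteq\{0,\ldots,c\}$ let $Y_J:=Y/(y_j\,|\,j\in J)$. This is $T/(f)$ for
the full set, and a polynomial ring over $\Q$ otherwise. So for a functor $E$ to
spectra that vanishes on polynomial rings we obtain a natural map
\begin{equation}\label{eq:holim}
E(Y/(g))\longrightarrow\holim_JE(Y_J)\simeq E(T/(f))[-c].
\end{equation}
We claim that for $E=\mF^{(p)}$ its fiber is $p$-connective.

Let $U$ be the polynomial ring over $\Q$ in indeterminates $y_0,\ldots,y_c$, and
define $U_J$ in the same way. The complex $\holim_J\Om^j_{U_J}$ splits according
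to monomial forms. A monomial form survives on $U_J$ iff $J$ is disjoint from
the set of indices occurring in it. Its summand is therefore zero or the cochain
complex of a simplex. So the homotopy limit is concentrated in degree zero,
where it is a quotient of $\Om_U^j$. It follows that
$$
L\Om^j_{U/(g)}\longrightarrow\holim_JL\Om^j_{U_J}
$$
has a $0$-connective fiber.

The map $U\to Y$ is flat, being a base change of $\Q[f]\to T$. For a $U$-algebra
$B$, the transitivity triangle of the cotangent complex thus gives a finite
filtration of $L\Om^j_{Y\otimes_UB}$, natural in $B$, with quotients
$L\Om^l_B\otimes^L_UL\Om^{j-l}_{Y/U}$. The second factor is $0$-connective and
independent of $B$, and tensoring with it commutes with finite homotopy limits.
Hence $L\Om^j_{Y/(g)}\to\holim_JL\Om^j_{Y_J}$ has a $0$-connective fiber as
well. By \S\ref{ss:cdh}, the corresponding map for $HC^{(p)}$ has a
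$p$-connective fiber. The one for $\HH_{\rm cdh}(-,HC^{(p)})$ is an equivalence,
by descent for closed covers. This proves the claim.

Consequently $\pi_{p-c}\mF^{(p)}(Y/(g))\to\pi_p\mF^{(p)}(T/(f))$ is bijective.
We define the desired map as
$$
N^p(T/(f))\to\pi_p\mF^{(p)}(T/(f))\simeq\pi_{p-c}\mF^{(p)}(Y/(g))\to
K_{p+1-c}(Y/(g)).
$$
Follow it by~\eqref{eq:holim}, taking for $E$ the cofiber of $K(\Q)\to K(-)$.
By naturality in $E$, the result is induced by the map of Lemma~\ref{lem:null}
for $T/(f)$. Hence our map is faithful.
\end{proof}

\begin{lemma}\label{lem:gysin}
Let $Y$ be a polynomial ring over $\Q$ and $g\in Y$ nonconstant. Put $B:=Y/(g)$
and $B':=Y[u,v]/(uv-g)$. Composition with the push-forward
$$
\gamma\colon K_i(B)\to K_i(B[v])=K_i(B'/(u))\to K_i(B')
$$
takes faithful maps to faithful maps. The map $\gamma$ is natural in $(Y,g)$.
\end{lemma}
\begin{proof}
Naturality holds since $u$ is a non-zerodivisor in each $B'$. Suppose that
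$\gamma(\alpha)$ comes from $K_i(\Q)$. Restricting to $B'/(u-1)=Y$ shows that
$\gamma(\alpha)=0$. The class $\gamma(\alpha)$ is the image of a push-forward
$\alpha'$ with supports, in the localization sequence~\cite{TT}
$$
K_{i+1}(Y[u,u^{-1}])\to K_i(B'\text{ on }(u))\to K_i(B').
$$
The first group is $K_{i+1}(\Q)\oplus K_i(\Q)\cdot\{u\}$. So $\alpha'$ lies in
$K_i(\Q)\cdot[B'/(u)]$. Now restrict to $B'/(v)=B[u]$. A perfect complex over
$B[u]$ supported on $u=0$ is perfect over $B$, so we obtain a map
$K_i(B'\text{ on }(u))\to K_i(B)$. As $u,v$ is a regular sequence with quotient
$B$, this map sends $\alpha'$ to $\alpha$ and $[B'/(u)]$ to $[B]$. Hence
$\alpha$ comes from $K_i(\Q)$.
\end{proof}

\section{Proof of the Main Theorems}
\begin{proof}[Proof of Theorem~\ref{thm:chow}]
Let $X$ be the surface of \S\ref{se:plane}, and use the coordinates $s_1,s_2$ at
$o_1$. Choose an integer $n\ge1$ such that the line $\Gamma\colon s_2=nw\,s_1$
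meets the finite set $\pi^{-1}(\pi(Z_{\rm sing}))$ only in $o_1$. Its point at
infinity is not on $Z$, because $Z$ is defined over $\Q$. We parametrize
$\Gamma$ by $t=s_1$ and put $\gamma:=\pi|_\Gamma$. Choose $H\in k_0[t]$ with
$H\equiv t^e\pmod{t^{e+1}}$ that vanishes at the $s_1$-coordinates of all points
of $\Gamma\cap Z$ and of all $o_j$.

Let $\psi:=1+x^{2^m}H$. It equals $1$ on $\Gamma\cap Z$, so $z_m$ is supported
on the smooth locus, and $z_m=\pm\partial\alpha(\psi)$ by Lemma~\ref{lem:cycle}.
By the choice of $n$, the section $\alpha(\psi)$ is supported at $o$. Near $o$
the symbol
$$
\beta:=\{\psi(s_1),\ s_2/s_1-nw\}
$$
is a lift. Indeed, $\psi(s_1)$ is a unit at all $o_j$, and the tame symbol along
$s_1=0$ is trivial since $\psi(0)=1$.

For $j\ne1$, $\beta$ lies in $K_2$ of the local ring of $\proj^2$ at $o_j$. So
its restrictions to the $C_{\ell j}$ contribute zero to the cokernel
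of~\eqref{eq:trunc}. On $C_{\ell1}$ it restricts to
$\{\psi(t),q_\ell(t)/t-nw\}$. By (F3), and since $t^e\ud t=0$ over
$k[t]/(t^{e+1})$, this symbol corresponds to
$x^{2^m}t^e\,n\,\ud w/(nw-\ell)$. Hence $\alpha(\psi)\in\mA_o^e$, and the
isomorphism of Lemma~\ref{lem:stalk} sends it to
$$
\mu_1\otimes x^{2^m}\sum_\ell\frac{n\,\ud w}{\delta_\ell(nw-\ell)}
=\mu_1\otimes x^{2^m}\frac{n\,\ud w}{\prod_\ell(nw-\ell)}\in G_k.
$$
The last fraction has a simple pole at $w=0$. By Proposition~\ref{prop:G},
$\alpha(\psi)=0$ iff $m\in S$. By Lemma~\ref{lem:inj}, this is equivalent to the
vanishing of $z_m$ in $CH_0(X_k)$, and also in $CH_0(X^0_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Let $n:=\max\{11,i\}$, $p:=n-1$ and $c:=n-i$. With $g$ as in \S\ref{se:K} and
four new variables put
$$
\Phi:=a_2b_2-(a_1b_1-g).
$$
This is an integer polynomial in $n+c+4=15+|i-11|$ variables, the first of which
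is $x$. Let $R_N$ be the ring it defines over $\Z[1/N]$, and $R_\Q$ the one over
$\Q$. The polynomials $\Phi$ and $a_1b_1-g$ are irreducible. So $R_N$ is a
domain in which $a_2$ is prime, and $R_N[1/a_2]$ is a localized polynomial ring.
By Nagata's criterion $R_N$ is factorial, and so is $R_\Q$.

Lemma~\ref{lem:simplex} and two applications of Lemma~\ref{lem:gysin} give a
natural injective homomorphism
$$
\Theta\colon N^p(T/(f))\longrightarrow K_i(R_\Q\otimes_PT).
$$
The forms $\omega$ and $\beta_k$ of Proposition~\ref{prop:forms} are null. So we
can define
$$
\vartheta:=\Theta(\tau\omega)\in K_i(R_\Q[\tau]),\qquad
\vartheta_k:=\Theta(\tau_1\ud\tau_2\wedge\beta_k)\in K_i(R_\Q[\tau_1,\tau_2]).
$$
For $h\in P$ we have $\vartheta(h)=\Theta(h\omega)$. By
Proposition~\ref{prop:forms}(iv), $\vartheta(x^{2^m}h_0)$ has infinite order if
$m\notin S$.

Proposition~\ref{prop:forms}(ii) gives $\ud\beta_k=(\Div\xi_k)\,\omega$ and
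$\ud\nu\wedge\beta_k=\xi_k(\nu)\,\omega$ for $\nu=x,y$, where $\Div\xi_k$ and
$\xi_k(\nu)$ have integer coefficients. Therefore the identities
\begin{align*}
\vartheta(\tau_1+\tau_2)&=\vartheta(\tau_1)+\vartheta(\tau_2),\\
\vartheta_k(\tau_1,\tau_2\tau_3)&=\vartheta_k(\tau_1\tau_2,\tau_3)
+\vartheta_k(\tau_1\tau_3,\tau_2),\\
\vartheta_k(\tau_1,\nu)&=\vartheta(\tau_1\xi_k(\nu))\qquad(\nu=x,y),\\
0&=\vartheta_k(1,\tau_1)+\vartheta(\tau_1\Div\xi_k)
\end{align*}
hold in $K_i(R_\Q[\tau_1,\tau_2,\tau_3])$. They are finite in number, and
$K$-theory commutes with filtered colimits. So for a suitable $N$ the classes
$\vartheta,\vartheta_k$ lift to $R:=R_N$ in such a way that the identities still
hold.

We now compute in $K_i(R)$. The first three identities show, by induction on the
degree, that $\vartheta_k(h,h')=\vartheta(h\,\xi_k(h'))$ for all monomials
$h,h'$ in $x,y$. The fourth then gives $\vartheta(\Div(h'\xi_k))=0$. By
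additivity this holds for all $h'\in\Z[x,y]$. So
Proposition~\ref{prop:forms}(iii) shows that $\vartheta(x^{2^m}h_0)=0$ if
$m\in S$. The class $\theta:=\vartheta(\tau h_0)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose $S$ non-recursive. For $i=0$ write $\theta$ as the class of an idempotent
matrix $E(\tau)$ over $R[\tau]$ minus that of a free module. The two have the
same rank, since $\theta(0)=0$. So the image of $E(x_1^{2^m})$ over $R\otimes\Q$
is stably free iff $m\in S$.

For $i=2$ and large $n$, the class $\theta$ is represented by a word in the
Steinberg generators of $\mathrm{St}_n(R[\tau])$. Substitute $x_1^{2^m}$ for
$\tau$. By injective stability for $K_2$, which holds for
$n\ge\dim R+3$~\cite{vdK76}, the resulting word is trivial in $\mathrm{St}_n(R)$
iff $m\in S$. The Steinberg relations rewrite it effectively in the finitely
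many generators whose argument is $1$, $1/N$, or a variable. Finally,
$\mathrm{St}_n(R)$ is finitely presented for $n\ge4$, because $R$ is a finitely
presented ring~\cite{KM}.
\end{proof}

\end{document}
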